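\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tauc}{\tau_c}
\DeclareMathOperator{\Var}{Var}

\title{Stochastic coalescence via two drift inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Malkhi's coalescence protocol, $n$ agents form clusters that merge in pairs, in synchronous rounds, by sending requests to random agents. Loh and Lubetzky proved that if a cluster grants a uniformly chosen request, then coalescence takes at least of order $\log n\cdot\log\log n/\log\log\log n$ rounds with high probability, while if it favors its smallest requester, then order $\log n$ rounds are necessary and sufficient.

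We give a short, self-contained proof of both statements. Each follows from a single drift inequality that holds in every configuration with at least two clusters, and no concentration inequality beyond Chebyshev's is needed. The argument also improves the lower bound for the uniform rule to $(\log n)^{8/7-o(1)}$.
\end{abstract}

\section{Introduction}

Consider $n$ agents, each of which initially forms a cluster of its own. Malkhi proposed in 2006 to unite them by repeating the following round until one cluster is left (see~\cite{LL}).
\begin{enumerate}
\item[(1)] Independently, every cluster becomes an \emph{issuer} or an \emph{acceptor}, each with probability~$\frac12$.
\item[(2)] Every issuer picks a uniformly random agent and sends a request to that agent's cluster. A request that reaches an issuer, possibly its own sender, is lost.
\item[(3)] Every acceptor that has received requests picks one of them uniformly and merges with its sender.
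\end{enumerate}
This is the \emph{uniform process} $\cU$. The \emph{size-biased process} $\cS$ differs only in step~(3). There an acceptor discards the requests of clusters larger than itself, and merges with a smallest remaining requester if there is one. In either process, $\tauc$ denotes the number of rounds until a single cluster remains.

A large cluster attracts many requests and grants only one, so the speed of the protocol depends on how unequal the clusters become. Simulations by Fernandess and Malkhi pointed to a logarithmic running time for $\cU$, and numerical work by Schramm pointed to a longer one; both are described in~\cite{LL}. Loh and Lubetzky settled the question, and introduced $\cS$ as a remedy. Below, w.h.p.\ means with probability tending to $1$ as $n\to\infty$, and $\gtrsim$, $\asymp$ and $O(\cdot)$ hide absolute constants.

\begin{theorem}[{\cite[Theorem 1.1]{LL}}]\label{thm-LL}
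W.h.p., $\tauc(\cU)\gtrsim\log n\cdot\frac{\log\log n}{\log\log\log n}$ and $\tauc(\cS)\asymp\log n$.
\end{theorem}

\subsection{New results}

Our purpose is to give a simple proof of Theorem~\ref{thm-LL}. We obtain it in the following stronger form.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that the following hold for all $n\ge2$.
\begin{enumerate}
\item[(i)] For every integer $T\geq1$ we have $\P(\tauc(\cU)\le T)\le C\,T^{7/8}/\log n$.
\item[(ii)] We always have $\tauc(\cS)\ge\log_2n$, and $\P(\tauc(\cS)>C\log n)\le C/\log n$.
\end{enumerate}
\end{theorem}

By (i), w.h.p.\ $\tauc(\cU)$ exceeds any given $T=o((\log n)^{8/7})$, for instance $(\log n)^{9/8}$. Thus Theorem~\ref{thm-main} implies Theorem~\ref{thm-LL}. We do not claim that the exponent $8/7$ is sharp.

\subsection{Related work}

The closest work is~\cite{LL}, and we know of no other proof of Theorem~\ref{thm-LL}. We use none of its results, but we do use several of its ideas. For $\cS$, these are the potential function, the use of the smaller half of the clusters to estimate one round, and the convexity bound on the second moment of the increments. For $\cU$, the idea of following the Laplace transform of the rescaled cluster-sizes through a one-round recursion is Schramm's (see \cite[Section~2]{LL}). The idea of deriving a lower bound from a bounded statistic that rises whenever many clusters merge is Loh and Lubetzky's.

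Our variance estimate, Lemma~\ref{lem-var}, is an instance of the familiar negative correlation between occupied bins, treated in general by Dubhashi and Ranjan~\cite{DR}. For coalescence in continuous time, where pairs merge at a rate given by a kernel, see the survey of Aldous~\cite{Aldous}.

\subsection{Main techniques}

Let $\kappa$ be the number of clusters, let $w_1,\dots,w_\kappa$ be their sizes divided by $n$, and let $\chi=\sum_iw_i^2$ be the \emph{susceptibility}.

The upper bound in~\cite{LL} uses a potential $\kappa\chi+C\log\kappa$. Its drift is analyzed in separate cases according to the shape of the configuration, with the help of Talagrand's inequality. A truncated supermartingale and Freedman's inequality then give the bound w.h.p. Our observation is that in \emph{every} configuration the expected growth of $\chi$ is at most a constant times $\kappa^{-2}$ times the expected number of merges. The term $C\log\kappa$ therefore always pays for the growth of $\chi$. The cases disappear, and Chebyshev's inequality finishes the proof.

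The lower bound in~\cite{LL} follows $\frac1\kappa\sum_ie^{-\kappa w_i}$. A chain of convexity estimates shows that this rises by about $\varepsilon^{13/\varepsilon}$ or more in a round where the fraction of merging clusters is of order $\varepsilon$. We follow instead
\begin{equation}\label{eq-Psi}
\Psi=\frac1\kappa\sum_{i=1}^{\kappa}\psi(\kappa w_i),\qquad\text{where }\psi(x)=(1+x/8)^{-5}.
\end{equation}
Merges lower $\Psi$, while the rescaling caused by the drop in $\kappa$ raises it. We compare the two effects \emph{one cluster at a time}, and Bernoulli's inequality shows that the second always wins. Since $\psi$ decays only polynomially, the net gain is polynomial in $\varepsilon$, which accounts for the improved bound. The whole argument is carried out in expectation.

\subsection{Organization}

Section~\ref{sec-round} fixes notation and bounds the variance of the number of merges. Sections~\ref{sec-S} and~\ref{sec-U}, which are independent of each other, prove parts (ii) and (i) of Theorem~\ref{thm-main}, respectively.

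\section{A single round of the two processes}\label{sec-round}

Let $\cF_t$ be the $\sigma$-algebra generated by the first $t$ rounds. A subscript $t$ refers to the configuration after $t$ rounds, and $M_t=\kappa_t-\kappa_{t+1}$ is the number of merges in the following round. Merging pairs are disjoint, so $M_t\le\kappa_t/2$. In particular, $\tauc\ge\log_2n$ in both processes.

When discussing a single round, we fix a configuration $\cC_1,\dots,\cC_\kappa$ with $\kappa\ge2$, drop the subscript $t$, and mark quantities after the round with a prime. We write
\[
x_i=\kappa w_i,\qquad \mu=\E M .
\]
The rescaled sizes $x_i$ have average $1$. The clusters act independently, and each sends a request to $\cC_i$ with probability $w_i/2$.

\begin{lemma}\label{lem-var}
In both processes, $\Var M\le\mu$.
\end{lemma}

\begin{proof}
Let $J_i$ be the set of $j\ne i$ whose requests $\cC_i$ does not discard. Then $M=\sum_iI_i$, where $I_i$ indicates that $\cC_i$ is an acceptor and receives a request from $J_i$. It suffices to show that $\E[I_iI_k]\le\E I_i\,\E I_k$ for $i\ne k$.

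Let $B_i$ be the event that $\cC_i$ receives a request from $J_i\setminus\{k\}$, and define $B_k$ symmetrically. Acceptors send no requests, so $\E[I_iI_k]=\frac14\P(B_i\cap B_k)$, whereas $\E I_i\ge\frac12\P(B_i)$ and $\E I_k\ge\frac12\P(B_k)$. With $a_j=\frac12w_i\one_{\{j\in J_i\}}$ and $b_j=\frac12w_k\one_{\{j\in J_k\}}$,
\[
\P(B_i^c\cap B_k^c)=\prod_{j\ne i,k}(1-a_j-b_j)\le\prod_{j\ne i,k}(1-a_j)(1-b_j)=\P(B_i^c)\P(B_k^c).
\]
Equivalently, $\P(B_i\cap B_k)\le\P(B_i)\P(B_k)$.
\end{proof}

\section{Logarithmic upper bound for the size-biased process}\label{sec-S}

This section concerns $\cS$ only. The following proposition completes the proof of Theorem~\ref{thm-main}(ii).

\begin{proposition}\label{prop-S}
Let $T=\lceil56(1+416\log n)\rceil$. Then $\P(\tauc>T)=O(1/T)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop-S} from two lemmas}

The number of merges and the growth of the susceptibility are both governed by
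\[
\eta=\frac1\kappa\sum_i\frac{x_i}{6+x_i}=\sum_i\frac{w_i}{6+x_i}.
\]

\begin{lemma}\label{lem-merges}
We have $\mu\ge\kappa\eta/4\ge1/(28\chi)$.
\end{lemma}

\begin{lemma}\label{lem-chi}
The variable $\Gamma=\kappa(\chi'-\chi)\geq 0$ satisfies $\E\Gamma\le104\,\eta$ and $\E\Gamma^2\le160$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-S}]
Let $\Phi=\kappa\chi+416\log\kappa$. In one round,
\[
\kappa'\chi'-\kappa\chi=\kappa'(\chi'-\chi)-\chi M\le\Gamma-\chi M
\qquad\text{and}\qquad\log(\kappa'/\kappa)\le-M/\kappa .
\]
Since $\chi\ge1/(28\mu)$ by Lemma~\ref{lem-merges}, it follows that
\[
\Phi'-\Phi\le D:=\Gamma-\frac{416M}{\kappa}-\frac{M}{28\mu}.
\]
The two lemmas give $\E\Gamma\le416\mu/\kappa$, and hence $\E D\le-\frac1{28}$. Moreover, $\E D^2=O(1)$. Indeed, $\E\Gamma^2\le160$ and $M/\kappa\le\frac12$, while Lemmas~\ref{lem-var} and~\ref{lem-merges} give $\E(M/\mu)^2\le1+1/\mu\le1+28\chi\le29$.

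Let $D_t$ be the value of $D$ in round $t+1$, and set
\[
N=\sum_{t<T\wedge\tauc}\bigl(D_t-\E[D_t\mid\cF_t]\bigr).
\]
Martingale differences are orthogonal, so $\E N^2=O(T)$. If $\tauc>T$, then $\sum_{t<T}D_t\ge\Phi_T-\Phi_0\ge-\Phi_0$. As $\Phi_0=1+416\log n\le T/56$, in this case $N\ge T/28-\Phi_0\ge T/56$. By Chebyshev's inequality, this has probability $O(1/T)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-merges}: Counting the merges}

Order the clusters so that $x_1\le\dots\le x_\kappa$. Let $h=\lfloor\kappa/2\rfloor\ge\kappa/3$, and call $\cC_1,\dots,\cC_h$ \emph{light}. For $i>h$,
\begin{equation}\label{eq-light}
\P(\text{no light cluster sends a request to }\cC_i)=(1-w_i/2)^h\le e^{-x_i/6}.
\end{equation}
If such a $\cC_i$ is an acceptor and does receive a request from a light cluster, then it merges. Using that the $x_i$ are increasing, and then that $1-e^{-z}\ge z/(1+z)$ for $z\geq0$, we get
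\[
\mu\ge\frac12\sum_{i>h}(1-e^{-x_i/6})\ge\frac14\sum_{i=1}^\kappa(1-e^{-x_i/6})\ge\frac{\kappa\eta}4 .
\]
Finally, $\sum_iw_ix_i=\kappa\chi\ge1$ by Cauchy--Schwarz. Jensen's inequality with weights $w_i$ thus gives $\eta\ge1/(6+\kappa\chi)\ge1/(7\kappa\chi)$.\qed

\subsection{Proof of Lemma~\ref{lem-chi}: Bounding the growth of the susceptibility}

Keep the same ordering. At least half of the $x_i$ are at least $x_h$. Hence $x_h\le2$, and $\eta\ge\frac12x_h/(6+x_h)\ge x_h/16$.

Let $Z_i=x_j$ if $\cC_i$ grants the request of $\cC_j$, and let $Z_i=0$ if $\cC_i$ grants no request. A merge of $\cC_i$ and $\cC_j$ adds $2w_iw_j$ to $\chi$, so $\Gamma=2\sum_iw_iZ_i$. By the rule of $\cS$ we always have $Z_i\le x_i$. We also have $Z_i\le x_h$, unless $i>h$ and the event in~\eqref{eq-light} occurs. The elementary inequality $z+z^2\le e^z$ for $z\geq0$ gives $x(6+x)e^{-x/6}\le36$, and therefore
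\[
\E Z_i\le x_h+x_ie^{-x_i/6}\le16\eta+\frac{36}{6+x_i},\qquad
\E Z_i^2\le x_h^2+x_i^2e^{-x_i/6}\le40 .
\]
Summing the first bound with weights $2w_i$ yields $\E\Gamma\le2(16\eta+36\eta)=104\eta$. By convexity $\Gamma^2\le4\sum_iw_iZ_i^2$, so the second bound yields $\E\Gamma^2\le160$.\qed

\section{Polylogarithmic lower bound for the uniform process}\label{sec-U}

We turn to $\cU$. Given a configuration, let $X$ and $Y$ be independent uniform samples from the list $x_1,\dots,x_\kappa$. We write $\langle\cdot\rangle$ for the average over them, so that $\langle X\rangle=1$ and $\Psi=\langle\psi(X)\rangle\in[0,1]$, with $\psi$ as in~\eqref{eq-Psi}. Define
\[
p(x)=\tfrac12(1-e^{-x/2}),\qquad m=\langle p(X)\rangle,\qquad\rho=1-m .
\]
The inequality $\tanh(x/4)\le x/4$ for $x\geq0$ rearranges to the first of the bounds
\begin{equation}\label{eq-p}
p(x)\le\frac{x}{4+x},\qquad m\le p(1)\le\frac15 ,
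\end{equation}
and the second follows because $p$ is concave. The next proposition says that $m$ is essentially the rate of coalescence, and that a high rate forces $\Psi$ to rise.

\begin{proposition}\label{prop-U}
In every configuration with $\kappa\ge2$,
\[
\mu=m\kappa+O(1)\qquad\text{and}\qquad\E\Psi'\ge\Psi+m^8-O(\kappa^{-1/2}).
\]
\end{proposition}

We first deduce the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
We may assume that $T\le(\log n)^{8/7}$, as otherwise the claim is trivial. Let $\sigma$ be the first time $t$ at which $\kappa_t\le\sqrt n$ or $t=T$. Summing the second estimate of Proposition~\ref{prop-U} over $t<\sigma$, and using $0\le\Psi\le1$, gives
\[
\E\sum_{t<\sigma}m_t^8\le1+O(Tn^{-1/4})=O(1).
\]
By H\"older's inequality, $\E\sum_{t<\sigma}m_t=O(T^{7/8})$. Since $-\log(1-z)\le2z$ on $[0,\frac12]$, the first estimate of the proposition now gives
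\[
\E\log\frac n{\kappa_\sigma}\le2\,\E\sum_{t<\sigma}\frac{M_t}{\kappa_t}
=2\,\E\sum_{t<\sigma}m_t+O(Tn^{-1/2})=O(T^{7/8}).
\]
If $\tauc\le T$ then $\log(n/\kappa_\sigma)\ge\frac12\log n$, so Markov's inequality completes the proof.
\end{proof}

\subsection{The one-round recursion for $\Psi$}

The following is Schramm's recursion, written for the test function $\psi$. The loss due to merges is expressed by
\[
\ell(x)=\frac{p(x)}\rho\,\bigl\langle\psi(\rho x)-\psi(\rho x+\rho Y)\bigr\rangle .
\]

\begin{lemma}\label{lem-rec}
We have $\mu=m\kappa+O(1)$ and $\E\Psi'=\langle\psi(\rho X)-\ell(X)\rangle+O(\kappa^{-1/2})$.
\end{lemma}

\begin{proof}
The probability that $\cC_i$ grants a request is
\[
\tfrac12\bigl(1-(1-w_i/2)^{\kappa-1}\bigr)=p(x_i)+O(1/\kappa).
\]
To see the estimate, note that for $0\le z\le\frac12$ the numbers $(1-z)^{\kappa-1}$ and $e^{-\kappa z}$ are at most $e^{-\kappa z/2}$, and their logarithms differ by $O(z+\kappa z^2)$. Summing over $i$ gives $\mu=m\kappa+O(1)$, and then Lemma~\ref{lem-var} gives $\E|\kappa'-\rho\kappa|=O(\sqrt\kappa)$.

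This lets us replace the random scale $\kappa'$ by $\rho\kappa$. Put $\Lambda(a)=\frac1a\sum_{k=1}^{\kappa'}\psi(aw_k')$, so that $\Psi'=\Lambda(\kappa')$. Both $\kappa'$ and $\rho\kappa$ lie in $[\kappa/2,\kappa]$. On this interval $|d\Lambda/da|\le\kappa/a^2+1/a\le6/\kappa$, because $\psi$ is $1$-Lipschitz with values in $[0,1]$ and $\sum_kw'_k=1$. Hence
\begin{equation}\label{eq-scale}
\E\Psi'=\E\Lambda(\rho\kappa)+O(\kappa^{-1/2}).
\end{equation}

All other clusters are equally likely to send a request to $\cC_i$, and $\cC_i$ chooses among its requests uniformly. By symmetry, for each $j\ne i$ it grants the request of $\cC_j$ with probability $p(x_i)/\kappa+O(\kappa^{-2})$. Such a merge replaces $\psi(\rho x_i)+\psi(\rho x_j)$ by $\psi(\rho x_i+\rho x_j)$ in the sum defining $\Lambda(\rho\kappa)$. We sum over all ordered pairs $(i,j)$, absorbing the diagonal into the error term, and obtain
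\begin{align*}
\rho\,\E\Lambda(\rho\kappa)
&=\langle\psi(\rho X)\rangle+\bigl\langle p(X)\bigl[\psi(\rho X+\rho Y)-\psi(\rho X)-\psi(\rho Y)\bigr]\bigr\rangle+O(1/\kappa)\\
&=\rho\,\langle\psi(\rho X)\rangle-\rho\,\langle\ell(X)\rangle+O(1/\kappa).
\end{align*}
The last step uses $\langle p(X)\psi(\rho Y)\rangle=m\langle\psi(\rho X)\rangle$. Together with~\eqref{eq-scale}, this proves the lemma.
\end{proof}

\subsection{Comparing the rescaling with the merges}

\begin{lemma}\label{lem-point}
For every $x\ge0$,
\[
\psi(\rho x)-\ell(x)\ge\psi(x)+\frac{2^{13}\,m\,x^2}{(8+x)^7}.
\]
\end{lemma}

\begin{proof}
We first bound the loss. The derivative of $\log\psi$ is at least $-5/8$, and $5\rho/4\ge1$ by~\eqref{eq-p}. Bernoulli's inequality therefore gives, for $y\ge0$,
\[
\frac{\psi(\rho x+\rho y)}{\psi(\rho x)}\ge e^{-5\rho y/8}=\bigl(1-2p(y)\bigr)^{5\rho/4}\ge1-\frac{5\rho}2\,p(y).
\]
Averaging over $y=Y$ and using~\eqref{eq-p}, we find that
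\begin{equation}\label{eq-loss}
\ell(x)\le\frac52\,m\,p(x)\,\psi(\rho x)\le\frac{5mx}{8+2x}\,\psi(\rho x).
\end{equation}
Next we bound the gain from rescaling. By Bernoulli's inequality again,
\[
\frac{\psi(\rho x)}{\psi(x)}=\Bigl(1+\frac{mx}{8+\rho x}\Bigr)^5\ge1+\frac{5mx}{8+\rho x}.
\]
Since $\rho+5m=1+4m\le\frac95$, this yields
\begin{equation}\label{eq-gain}
\psi(\rho x)-\psi(x)\ge\frac{5mx}{8+\rho x+5mx}\,\psi(\rho x)\ge\frac{5mx}{8+\frac95x}\,\psi(\rho x).
\end{equation}
Subtracting~\eqref{eq-loss} from~\eqref{eq-gain} leaves
\[
\psi(\rho x)-\psi(x)-\ell(x)\ge\frac{mx^2\,\psi(\rho x)}{(8+\frac95x)(8+2x)}\ge\frac{mx^2\,\psi(x)}{4(8+x)^2}=\frac{2^{13}\,m\,x^2}{(8+x)^7}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop-U}}

The estimate for $\mu$ is part of Lemma~\ref{lem-rec}. By~\eqref{eq-p}, H\"older's inequality and the bound $\langle X^{5/6}\rangle\le\langle X\rangle^{5/6}=1$,
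\[
\frac m2\le\Bigl\langle\frac X{8+X}\Bigr\rangle
\le\Bigl\langle\frac{X^2}{(8+X)^7}\Bigr\rangle^{1/7}\bigl\langle X^{5/6}\bigr\rangle^{6/7}
\le\Bigl\langle\frac{X^2}{(8+X)^7}\Bigr\rangle^{1/7}.
\]
Averaging Lemma~\ref{lem-point} over $x=X$ thus gives
\[
\langle\psi(\rho X)-\ell(X)\rangle\ge\Psi+2^{13}m\,(m/2)^7\ge\Psi+m^8,
\]
and Lemma~\ref{lem-rec} concludes the proof.\qed

\end{document}
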